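\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\g{{\mathfrak g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Pluriclosed metrics and abelian complex structures]{A short proof of the
nilpotency theorem for pluriclosed metrics and abelian complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Fino, Tardini and Vezzoni:
a unimodular Lie algebra carrying an abelian complex structure and a compatible
pluriclosed inner product is $2$-step nilpotent. The proof needs neither
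induction on the dimension nor any structure theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a Hermitian manifold and let $\omega=g(J\cdot,\cdot)$. One says
that $g$ is {\em pluriclosed}, or {\em SKT}, when
\begin{equation}\label{SKT}
dJd\omega=0\,.
\end{equation}
Up to sign, $Jd\omega$ is the torsion $3$-form of the Bismut connection
\cite{bismut}, so \eqref{SKT} asks this torsion to be closed. For left-invariant
structures on a Lie group, \eqref{SKT} is an algebraic equation on the Lie
algebra $\g$, and it can be very restrictive. For instance, Arroyo and Nicolini
\cite{arroyo-nicolini} proved that it has no solution when $\g$ is nilpotent of
step greater than two.

An {\em abelian complex structure} on a finite-dimensional real Lie algebra $\g$
is an endomorphism $J$ with $J^2=-{\rm Id}$ and
\begin{equation}\label{Jabelian}
[Jx,Jy]=[x,y]\,,\qquad x,y\in\g\,.
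\end{equation}
In other words, the eigenspaces $\g^{1,0}$ and $\g^{0,1}$ of $J$ in
$\g\otimes\mathbb C$ are abelian subalgebras. K\"ahler and locally conformally
K\"ahler inner products compatible with such a $J$ were studied in
\cite{andrada-barberis-dotti} and \cite{andrada-origlia}, respectively.

\smallskip

This note concerns the pluriclosed case. We write $\g^1=[\g,\g]$. We call $\g$
{\em unimodular} if $\tr\ad_x=0$ for all $x\in\g$, and {\em $2$-step nilpotent}
if $\g^1$ is central, which includes the case of abelian $\g$. Our aim is a
simpler proof of the main result of \cite{FTV}.

\begin{theorem}[{Fino--Tardini--Vezzoni \cite[Theorem 1.1]{FTV}}]\label{main}
Every unimodular Lie algebra that carries an abelian complex structure and a
compatible pluriclosed inner product is $2$-step nilpotent.
\end{theorem}

The proof in \cite{FTV} is an induction on the dimension, which passes from $\g$
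to the ideal $\g^1+J\g^1$. To see that this ideal is proper, it combines a
structure theorem of Barberis and Dotti \cite{barberis-dotti}, a lemma of Andrada
and Origlia on affine Lie algebras \cite{andrada-origlia}, and a theorem of
Salamon on nilpotent Lie algebras \cite{salamon}. A further argument then carries
nilpotency from the ideal back to $\g$. As noted in \cite{FTV}, the case
$\g^1\cap J\g^1=0$ is also covered by work of Freibert and Swann
\cite{freibert-swann}. More recently, Fusi and Gentili \cite{fusi-gentili} have
studied pluriclosed metrics on general $2$-step solvable Lie algebras through a
Levi-type decomposition adapted to $J$.

\medskip

We use none of these results, and look instead at the operators $\ad_{Ju}$ with
$u\in\g^1$. They are closed under composition and traceless, hence nilpotent. On
the other hand, the pluriclosed condition prevents a non-zero one from having
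square zero. So they all vanish, and this is the theorem.

Several ingredients come from earlier work, although we prove all that we use.
Lemma \ref{center} is \cite[Corollary 2.4]{FTV}, obtained here by a shorter
computation. Applying it to a bracket and then using the Jacobi identity is an
idea from \cite[Proposition 2.6]{FTV}, where $\g^1+J\g^1$ is already known to be
$2$-step nilpotent. In Lemma \ref{product}, the first assertion is due to
Petravchuk \cite{petravchuk} and is proved by the argument of It\^o \cite{ito},
while the second is a special case of an identity in
\cite[Lemma 3.1]{fusi-gentili}. The associative product $[Ju,v]$ on $\g^1$, which
lies behind our operators, appears in \cite{andrada-barberis-dotti}. There, in
the K\"ahler case, nilpotent elements are excluded because the multiplication
operators are symmetric. The link between unimodularity and nilpotency of such a
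product is \cite[Lemma 2.6]{andrada-origlia}. Our contribution is Proposition
\ref{squarezero} and the direct reduction of the theorem to it.

\section{Proof of Theorem \ref{main}}

Throughout this section $\g$ is a Lie algebra with an abelian complex structure
$J$. Condition \eqref{Jabelian} gives $[Jx,y]=-[x,Jy]$, and we set
$$
L_x:=\ad_{Jx}=-\ad_x J\,,\qquad x\in\g\,.
$$
Thus $L_x$ is a derivation with the same image as $\ad_x$. In particular, $L_x=0$
exactly when $x$ is central.

The metric enters only through the next lemma.

\begin{lemma}\label{center}
If $(\g,J)$ has a pluriclosed inner product $g$, then every $x\in\g$ with
$[Jx,x]=0$ is central.
\end{lemma}

\begin{proof}
Let $J$ act on forms by $J\alpha=\alpha(J\cdot,\dots,J\cdot)$. Take an
orthonormal basis $e_1,\dots,e_{2n}$ with $Je_k=e_{n+k}$ for $k\le n$. The dual
basis satisfies $Je^k=-e^{n+k}$, $Je^{n+k}=e^k$ and
$\omega=\sum_{k=1}^n e^k\wedge e^{n+k}$. Since $de^i(x,y)=-e^i([x,y])$, condition
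\eqref{Jabelian} says that $Jde^i=de^i$. Therefore
$$
Jd\omega=J\sum_{k=1}^n\left(de^k\wedge e^{n+k}-e^k\wedge de^{n+k}\right)
=\sum_{i=1}^{2n}e^i\wedge de^i\,,
$$
and \eqref{SKT} reads $\sum_i de^i\wedge de^i=0$. Evaluating on $(x,Jx,y,Jy)$
gives
$$
\begin{aligned}
0&=g([x,Jx],[y,Jy])-g([x,y],[Jx,Jy])+g([x,Jy],[Jx,y])\\
 &=g([x,Jx],[y,Jy])-\|[x,y]\|^2-\|[x,Jy]\|^2\,.
\end{aligned}
$$
So $[Jx,x]=0$ implies $[x,y]=0$ for all $y\in\g$.
\end{proof}

The second lemma holds for every abelian complex structure.

\begin{lemma}\label{product}
The ideal $\g^1$ is abelian, and
\begin{equation}\label{key}
L_{[x,u]}=\ad_x L_u\,,\qquad x\in\g\,,\ u\in\g^1\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,a'\in\g^{1,0}$ and $b,b'\in\g^{0,1}$. Let $p$ be the $(1,0)$-part of
$[b',a]$ and $q$ the $(0,1)$-part of $[a',b]$. As $\g^{1,0}$ and $\g^{0,1}$ are
abelian, the Jacobi identity gives
$$
\begin{aligned}
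{[a',[b',[a,b]]]}&=[a',[p,b]]=[p,q]\,,\\
{[b',[a',[a,b]]]}&=[b',[a,q]]=[p,q]\,.
\end{aligned}
$$
Subtracting, we get $[[a',b'],[a,b]]=0$. The brackets $[a,b]$ span
$\g^1\otimes\mathbb C$, so $\g^1$ is abelian.

For $u\in\g^1$ we thus have $\ad_u\ad_x=0$, whence $\ad_{[x,u]}=\ad_x\ad_u$.
Composing on the right with $-J$ gives \eqref{key}.
\end{proof}

Together, the two lemmas rule out operators of square zero.

\begin{prop}\label{squarezero}
Suppose that $(\g,J)$ has a pluriclosed inner product. If $u\in\g^1$ and
$L_u^2=0$, then $L_u=0$.
\end{prop}

\begin{proof}
Let $v$ be in the image of $L_u$. Then $L_uv=0$, and $v=[x,u]$ for some $x\in\g$.
By \eqref{key},
$$
[Jv,v]=L_vv=\ad_xL_uv=0\,,
$$
so $v$ is central by Lemma \ref{center}. The derivation $L_u$ therefore takes
central values, and
$$
L_u[y,z]=[L_uy,z]+[y,L_uz]=0\,,\qquad y,z\in\g\,.
$$
Since $u\in\g^1$, this gives $[Ju,u]=L_uu=0$. By Lemma \ref{center} again, $u$ is
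central.
\end{proof}

It remains to bring in unimodularity.

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $\mathcal L=\{L_u: u\in\g^1\}$. Taking $x=Jv$ in \eqref{key} gives
$L_vL_u=L_{[Jv,u]}$, so $\mathcal L$ is closed under composition. By
unimodularity its elements are traceless. Hence every $L\in\mathcal L$ satisfies
$\tr L^k=0$ for all $k\ge1$, and is therefore nilpotent. If $L\neq0$, its last
non-zero power is an element of $\mathcal L$ of square zero, contrary to
Proposition \ref{squarezero}. Thus $\mathcal L=0$, that is, $\g^1$ is central.
\end{proof}

\begin{rem}
The argument proves a slightly stronger statement, which involves no metric. A
Lie algebra with an abelian complex structure $J$ is $2$-step nilpotent as soon
as every $u\in\g^1$ satisfies the following two conditions:
\begin{enumerate}
\item[(a)] $\tr\ad_{Ju}=0$;
\item[(b)] if $[Ju,u]=0$, then $u$ is central.
\end{enumerate}
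Indeed, unimodularity was used only through (a), and Lemma \ref{center} was
applied only to elements of $\g^1$. Conversely, both conditions hold when $\g^1$
is central.
\end{rem}

Neither condition suffices without the other.

\begin{example}
Let $\mathfrak{aff}(\mathbb R)$ have basis $e,Je$ with $[Je,e]=e$. Then $J$ is
abelian, and every Hermitian inner product is pluriclosed for dimensional
reasons, so (b) holds. However, $L_e$ is a projection of trace $1$, and the Lie
algebra is not nilpotent.

Now let $\g$ have basis $e_1,e_2,e_3,Je_1,Je_2,Je_3$ and non-zero brackets
$$
[Je_1,e_1]=e_2\,,\qquad [Je_1,e_2]=[Je_2,e_1]=e_3\,.
$$
Here $J$ is abelian and $\g$ is $3$-step nilpotent, so (a) holds. Condition (b)
fails for $u=e_2$, and $L_{e_2}$ is a non-zero operator of square zero.
\end{example}

\end{document}
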